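\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\T}{\mathbf T}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sV}{\mathsf V}
\newcommand{\sE}{\mathsf E}
\newcommand{\sL}{\mathsf L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{The stable pairs vertex via lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

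\begin{abstract}
We give short proofs of the results of Pandharipande and Thomas on stable
pairs on toric $3$-folds. The torus fixed loci are seen to be products of
$\PP^1$s directly from their equations. The Calabi-Yau box counting formula
is proven for any number of legs, with no appeal to DT theory,
Gromov-Witten theory or wall-crossing. The main step describes the fixed
loci of the Calabi-Yau torus by rank $2$ lattices placed on a tree. These
loci are therefore iterated $\PP^1$-bundles, and so are nonsingular, as
Pandharipande and Thomas conjectured.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}
Let $X$ be a nonsingular quasi-projective toric $3$-fold over $\C$ with
torus $\T$, and let $P_n(X,\beta)$ be the moduli space of stable pairs
$$\cO_X\stackrel{s}{\longrightarrow}F,\qquad \chi(F)=n,\quad [F]=\beta\neq0.$$
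Pandharipande and Thomas \cite{PT2} calculate the associated invariants by
localization. The calculation rests on their description of the $\T$-fixed
loci. For Calabi-Yau $X$ it leads to a box counting formula, which they
prove for vertices with at most two legs and conjecture in general.

We prove both statements in full. The method is to treat a \emph{family} of
fixed pairs one weight space at a time. The fixed schemes then come with
explicit equations, and the equations can be solved by inspection.

\subsection{Toric geometry}
We keep the setting of \cite{PT2}. The variety $X$ is covered by invariant
charts $U_\alpha\cong\C^3$, one for each fixed point $X_\alpha$, with
coordinates $x_1,x_2,x_3$ of characters $t_1,t_2,t_3$. The coordinate axes
close up to the \emph{edges} of $X$. A compact edge
$C_{\alpha\beta}\cong\PP^1$ has normal bundle
$\cO(m_{\alpha\beta})\oplus\cO(m'_{\alpha\beta})$. If it is the $x_1$-axis
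of $U_\alpha$, the coordinates of $U_\beta$ are
\begin{equation}\label{trans}
(x_1^{-1},\ x_2x_1^{-m_{\alpha\beta}},\ x_3x_1^{-m'_{\alpha\beta}}).
\end{equation}

If $X$ is Calabi-Yau, $\T$ scales a nowhere vanishing $3$-form by a
character $\kappa$, equal to $t_1t_2t_3$ in every chart. The
\emph{Calabi-Yau torus} is $\T_0=\ker\kappa$.

\subsection{Localization}
Fixed loci will always carry their natural scheme structure. The first two
results are Theorem 1 and Theorem/Conjecture 2 of \cite{PT2}.

\begin{thm}\label{one}
Every connected component $\bQ$ of $P_n(X,\beta)^\T$ is isomorphic to
$(\PP^1)^k$ for some $k\ge0$.
\end{thm}

The pairs in $\bQ$ thicken each compact edge $C_{\alpha\beta}$ by a
partition $\mu^{\bQ}_{\alpha\beta}$.

\begin{thm}\label{two}
If $X$ is Calabi-Yau, the stable pairs invariants are
$$P_{n,\beta}=\sum_{\bQ\subset P_n(X,\beta)^\T}
(-1)^{n+\sum_{\alpha\beta}m_{\alpha\beta}|\mu^\bQ_{\alpha\beta}|}\,
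\chi_{top}(\bQ).$$
\end{thm}

We obtain Theorem \ref{two} from the following result, which implies
Conjecture 2 of \cite{PT2}. An \emph{iterated $\PP^1$-bundle} is a variety
built from a point by repeatedly projectivizing a rank 2 vector bundle.

\begin{thm}\label{three}
If $X$ is Calabi-Yau, every connected component of $P_n(X,\beta)^{\T_0}$ is
an iterated $\PP^1$-bundle. In particular, it is nonsingular and projective.
\end{thm}

Theorems \ref{one}, \ref{three} and \ref{two} are proven in Sections
\ref{fixed}, \ref{cyfixed} and \ref{cy} respectively. For completeness,
Section \ref{vertex} derives the formula of \cite{PT2} for the fully
equivariant vertex.

\subsection{Earlier work}
The proof of Theorem \ref{one} in \cite{PT2} classifies the closed points
by labelled box configurations, and then excludes nilpotents by an $\Ext$
calculation. Liu \cite[Section 2.2]{Liu} recast the fixed loci as quiver
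Grassmannians, and remarked that in dimension 3 these are products of
$\PP^1$s. He too controls the scheme structure by comparing tangent spaces.
The module $N$ below is taken from \cite{PT2}, and Section \ref{pfone} is
Liu's remark with the equations written out. Our simplification is
Proposition \ref{grass}, which identifies the moduli functors and so
removes the tangent space calculation. Weight spaces of equivariant sheaves
were used in families in a similar way in \cite{Kool,GKY}.

The general case of Theorem \ref{two} is reduced in \cite{PT2} to two
conjectures, one on nonsingularity and one on parity. It was later obtained
indirectly by Jenne, Webb and Young \cite{JWY}. They match the two box
counts of DT theory and stable pairs by double-dimer condensation, and then
invoke the DT vertex \cite{MNOP} and the geometric DT/PT correspondence.
The latter requires either Gromov-Witten theory \cite{MOOP,MPT} or
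wall-crossing \cite{KLT}. None of these results is used here. We return to
the $\T_0$-localization proposed in \cite{PT2} and supply the two missing
steps.

We know of no earlier proof of Theorem \ref{three}. Its proof is related to
the double-dimer model of \cite{JWY}, and to the spaces of lattices attached
to planar diagrams by Fontaine, Kamnitzer and Kuperberg \cite{FKK}. The
sign calculation of Section \ref{parity} is a variant of the splitting of
the virtual tangent space into dual halves in \cite{MNOP}. We replace the
explicit splitting by the trace of an involution.

\section{Stable pairs on $3$-folds}\label{found}

\subsection{Definitions}
A pair $(F,s)$ is \emph{stable} if $F$ is pure of dimension 1 with compact
support and $s$ has $0$-dimensional cokernel. Stable pairs have no
automorphisms, and $P=P_n(X,\beta)$ is a fine quasi-projective moduli space
\cite{PT1}. Hence, for a subtorus $H\subset\T$, the scheme $P^H$ represents
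the flat families, over bases with trivial $H$-action, in which $F$ is
$H$-equivariant and $s$ is invariant.

\subsection{Virtual class}
Theorems \ref{one} and \ref{three} need only the above. For the invariants,
we also use the following foundational facts.

The space $P$ has a $\T$-equivariant perfect obstruction theory
\cite{PT1,HT}. At $p=[I^\bullet]=[\cO_X\to F]$, the tangent and obstruction
spaces are
$$T_pP=\Ext^1(I^\bullet,I^\bullet)_0,\qquad
\Ob_p=\Ext^2(I^\bullet,I^\bullet)_0,$$
and the other traceless $\Ext$ groups vanish. Writing
$\chi(E,G)=\sum_i(-1)^i\Ext^i(E,G)$, we have, as virtual
$\T$-representations and also in families,
\begin{equation}\label{tvir}
T^{vir}_p=T_pP-\Ob_p=\chi(\cO_X,F)+\chi(F,\cO_X)-\chi(F,F).
\end{equation}
The complex $R\mathcal{H}om(I^\bullet,I^\bullet)_0$ has compact support. So
if $X$ is Calabi-Yau, Serre duality identifies the obstruction sheaf,
\begin{equation}\label{serre}
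\Ob\cong\Omega_P\otimes\kappa^{-1}.
\end{equation}

The fixed part of the obstruction theory defines a virtual class on each
fixed locus, and the moving part defines its virtual normal bundle
$\cN^{vir}$ \cite{GP}. On a nonsingular locus, the virtual class is the
Euler class of the obstruction bundle \cite{BF}. The Calabi-Yau invariant is
the $\T_0$-equivariant residue
\begin{equation}\label{def}
P_{n,\beta}=\int_{[P^{\T_0}]^{vir}}\frac1{e(\cN^{vir})}\,,
\end{equation}
where $P^{\T_0}$ is compact by Proposition \ref{grass} below. By the
virtual localization formula \cite{GP}, this is the degree of $[P]^{vir}$
whenever $P$ is compact. The same formula, applied to the $\T$-action on
$P^{\T_0}$, shows that \eqref{def} is the restriction to $\T_0$ of the
$\T$-equivariant residue.

\section{$\T$-fixed points}\label{fixed}

\subsection{Affine charts}
Let $H$ be $\T$, or let $H$ be $\T_0$ with $X$ Calabi-Yau. We treat the two
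cases together until Section \ref{pfone}. Fix a chart $U_\alpha$, and let
$$R=\C[x_1,x_2,x_3],\qquad u=x_1x_2x_3,\qquad \delta=(1,1,1).$$
Equivariant modules are graded by the character group $\Lambda$ of $H$,
which is $\Z^3$ or $\Z^3/\Z\delta$. The degree of $x_i$ is the class of the
basis vector $\eps_i$, and it has infinite order in $\Lambda$.

Let $S$ be a finitely generated $\C$-algebra with connected spectrum. An
$S$-point of $P^H$ restricts on $U_\alpha$ to a finitely generated,
$S$-flat, graded $R\otimes S$-module $F$ with an element $s$ of degree $0$.

Points off the coordinate axes have $H$-orbits of dimension at least 2, and
the origin is the only fixed point. Therefore $F$ is supported on the axes
and the cokernel of $s$ is supported at the origin. In particular,
$x_ix_j$ is nilpotent on $F$ for $i\neq j$.

The degree $0$ part of $R$ is $\C$ or $\C[u]$, and $u$ is nilpotent on $F$.
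So the graded pieces of $F$ are finite over $S$. Being flat, they are
vector bundles. The same holds for the localization $F_{x_i}$, which is the
quotient of $R_{x_i}\otimes S$ by a graded ideal $J_i$.

\subsection{Legs}
A partition $\mu^1$ determines a monomial ideal of finite colength in
$\C[x_2,x_3]$, and hence an ideal $I_1\subset R_{x_1}$. Define
$I_2\subset R_{x_2}$ and $I_3\subset R_{x_3}$ from $\mu^2$ and $\mu^3$ in
the same way. The legs of a family cannot move:

\begin{lem}\label{legs}
There are partitions $\mu^i$ for which $J_i=I_i\otimes S$.
\end{lem}

\begin{proof}
Take $i=1$. Since $x_2$ and $x_3$ are nilpotent on $F_{x_1}$, we need only
show $J_1$ is generated by monomials. If $H=\T$, each graded piece of
$F_{x_1}$ is a locally free quotient of $S$. It is therefore $S$ or $0$, as
required.

If $H=\T_0$, each graded piece of $R_{x_1}\otimes S$ is a free $S[u]$-module
on one generator $x_1^ax_2^k$ or $x_1^ax_3^k$, with $k\geq0$. A quotient of
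$S[u]$ which is locally free of rank $r$ over $S$ has basis
$1,u,\ldots,u^{r-1}$, as can be checked on fibers. So it is defined by a
monic polynomial. Thus the piece of $J_1$ in the degree of $x_1^ax_2^k$ is
generated by $x_1^ax_2^k\,p_k(u)$ with $p_k$ monic. As $x_1$ is a unit,
$p_k$ does not depend on $a$. Multiplication by $x_2$ and by $x_1x_3$ gives
$$p_{k+1}\mid p_k\qquad\text{and}\qquad p_k\mid u\,p_{k+1}.$$
So $p_k/p_{k+1}$ is a monic divisor of $u$, and must be $1$ or $u$. Since
$p_k=1$ for $k\gg0$, every $p_k$ is a power of $u$. The generators
$x_1^ax_3^k$ are treated symmetrically.
\end{proof}

\subsection{Local to global}
Given $\vec\mu=(\mu^1,\mu^2,\mu^3)$, define
$$M=\bigoplus_{i=1}^3R_{x_i}/I_i,\qquad \cO_C=R\cdot(1,1,1)\subset M,
\qquad N=N_{\vec\mu}=M/\cO_C.$$
The graded pieces of these modules are finite dimensional. For a finitely
supported function $e\colon\Lambda\to\Z_{\ge0}$, let
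$$\Gr^H_e(N)\subset\prod_{\lambda\in\Lambda}\Gr(e_\lambda,N_\lambda)$$
be the projective scheme of subspaces $Q_\lambda\subset N_\lambda$
satisfying
\begin{equation}\label{eqs}
x_i\,Q_\lambda\subset Q_{\lambda+\eps_i}.
\end{equation}

\begin{prop}\label{grass}
The scheme $P_n(X,\beta)^H$ is a finite disjoint union of products
$$\prod_\alpha\Gr^H_{e_\alpha}(N_{\vec\mu_\alpha}).$$
In each product, the triples $\vec\mu_\alpha$ come from an assignment of
partitions to the edges which is empty on the non-compact edges.
\end{prop}

\begin{proof}
We work first on one chart. By Lemma \ref{legs}, localization gives a map
$$F\longrightarrow\bigoplus_iF_{x_i}=M\otimes S,\qquad s\mapsto(1,1,1).$$
Over a closed point of $\Spec S$, the kernel is supported at the origin, so
is zero by purity. In each degree we thus have a map of vector bundles which
is injective on fibers, that is, a subbundle. Hence
$$Q=F/(\cO_C\otimes S)\subset N\otimes S$$
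is a submodule, and a subbundle in each degree. It is the cokernel of $s$,
so has finite total rank. Thus $Q$ is an $S$-point of some $\Gr_e^H(N)$.

Conversely, given such a $Q$, let $F\subset M\otimes S$ be its preimage.
Then $F$ is finitely generated and $S$-flat, and contains $s=(1,1,1)$. The
fibers of $F$ are submodules of $M$. They are pure, since $x_i$ is
invertible on the $i^{th}$ summand of $M$. The module $Q$ occupies finitely
many degrees, so is supported at the origin, and
$F_{x_i}=(R_{x_i}/I_i)\otimes S$. The two constructions are therefore
inverse.

An overlap $U_\alpha\cap U_\beta$ meets the support only along a common
edge, away from the fixed points. There, the pair is the structure sheaf of
the monomial thickening given by the partition. By \eqref{trans}, local
pairs glue exactly when their partitions match, and then they glue uniquely.
The support is compact exactly when the non-compact edges carry the empty
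partition. Finally, the data $(\vec\mu_\alpha,e_\alpha)$ determine $n$ and
$\beta$, and the union is finite since $P$ is of finite type.
\end{proof}

\subsection{Proof of Theorem \ref{one}}\label{pfone}
Let $H=\T$. We must show that a nonempty $\Gr_e^\T(N)$ is a product of
$\PP^1$s. Let
$$V=\C^3/\C\cdot(1,1,1).$$
Each of the three summands of $M$ has dimension at most 1 in a given weight
$w\in\Z^3$. If $w$ has a negative coordinate, at most one summand
contributes. Otherwise, $N_w$ is the quotient of $M_w$ by the diagonal. So
$\dim N_w\le2$, and equality means that all three summands contribute and
$N_w=V$. Between two weight spaces of dimension 2, multiplication by $x_i$
is the identity of $V$.

The only factors $\Gr(e_w,N_w)$ which are not points are the copies of
$\PP(V)=\PP^1$ indexed by the finite set
$$\sL=\{\,w\ |\ \dim N_w=2,\ e_w=1\,\}.$$
Equation \eqref{eqs} for the weights $w$ and $w+\eps_i$ takes one of three
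forms.
\begin{enumerate}
\item[(i)] If both weights lie in $\sL$, it defines the diagonal of
$\PP^1\times\PP^1$.
\item[(ii)] If exactly one lies in $\sL$, it is a system of linear equations
on a single $\PP^1$.
\item[(iii)] If neither lies in $\sL$, it involves no variables, and holds
because the scheme is nonempty.
\end{enumerate}
The equations (i) cut out a smaller product of $\PP^1$s. In each remaining
factor, the equations (ii) cut out a nonempty linear subspace, which is
either a reduced point or the whole $\PP^1$. \qed

\section{$\T_0$-fixed points}\label{cyfixed}

Now let $H=\T_0$ and $\Lambda=\Z^3/\Z\delta$. By Proposition \ref{grass},
Theorem \ref{three} amounts to showing that a nonempty $\Gr_e^{\T_0}(N)$ is
an iterated $\PP^1$-bundle.

\subsection{A rank 2 model}
Let $v_1,v_2,v_3\in V$ be the images of the standard basis of $\C^3$. Inside
$R_u\otimes V$, consider the $\Z^3$-graded $R$-modules
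$$A=\sum_iI_i\,v_i\ \subset\ B=\sum_iR_{x_i}v_i.$$
Since $\bigcap_iR_{x_i}=R$, the kernel of $\bigoplus_iR_{x_i}\to B$ is
$R\cdot(1,1,1)$. Hence
$$N=B/A.$$
We view the weight spaces $A_w\subset B_w$ as subspaces of $V$. Then
$$B_w=\begin{cases}
V&\text{if $w$ has no negative coordinate,}\\
\C v_i&\text{if $w_i$ is the only negative coordinate,}\\
0&\text{otherwise,}
\end{cases}$$
and $A_w=V$ if all coordinates of $w$ are large.

Submodules of $N$ are modules $E$ with $A\subset E\subset B$. The advantage
of the model is that both inclusions are automatic.

\begin{lem}\label{auto}
Let $E\subset R_u\otimes V\otimes S$ be a $\Lambda$-graded
$R\otimes S$-submodule which agrees with $A\otimes S$ in all but finitely
many degrees. Then $A\otimes S\subset E\subset B\otimes S$.
\end{lem}

\begin{proof}
If $a\in I_iv_i$ is homogeneous, $x_i^{-k}a$ also lies in $I_iv_i$. For
$k\gg0$ it therefore lies in $E$. So $a\in E$.

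Let $f=\sum_wx^wf_w\in E$, with $f_w\in V\otimes S$. For $k\gg0$ and each
$i$, we have $x_i^kf\in A\otimes S$, so $f_w\in B_{w+k\eps_i}\otimes S$.
Choose $i$ so that $w_i$ is a largest coordinate of $w$. Then
$B_{w+k\eps_i}=B_w$ by the formula above. So $f\in B\otimes S$.
\end{proof}

\subsection{Lattices}
A \emph{lattice} over $S$ is an $S[u]$-submodule
$L\subset V[u^{\pm1}]\otimes S$ such that, for $r\gg0$,
$$u^rV[u]\otimes S\ \subset\ L\ \subset\ u^{-r}V[u]\otimes S$$
and the quotient of the right side by $L$ is locally free over $S$. If this
quotient has rank $c$, the \emph{index} of $L$ is $\ind L=2r-c$. We have
$\ind(u^{-1}L)=\ind L+2$. For lattices $L\subset L'$, the quotient $L'/L$ is
locally free of rank $\ind L'-\ind L$. So nested lattices of equal index
coincide.

Lattices $L$ of index $0$ and $L'$ of index $1$ are \emph{adjacent} if
$$L\subset L'\subset u^{-1}L,\qquad\text{or equivalently}\qquad
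uL'\subset L\subset L'.$$
The lattices adjacent to a given $L$ are the line subbundles of the rank 2
bundle $u^{-1}L/L$. Those adjacent to a given $L'$ are the line subbundles
of $L'/uL'$. In both cases, they form a $\PP^1$-bundle over $\Spec S$.

A $\Lambda$-graded submodule $E\subset R_u\otimes V\otimes S$ is determined
by the $S[u]$-modules
$$E(w)=\{\,f\in V[u^{\pm1}]\otimes S\ |\ x^wf\in E\,\},\qquad w\in\Z^3.$$
The modules $A(w)$ and $B(w)$ are lattices over $\C$. Let $[w]\in\Lambda$ be
the class of $w$, and set
$$d(w)=\ind A(w)+e_{[w]},\qquad\text{so that}\qquad d(w+\delta)=d(w)+2.$$

We regard $\Lambda$ as the vertex set of the usual tiling of the plane by
triangles, with edges joining $\lambda$ to $\lambda+\eps_i$. Choose a large
hexagon $D\subset\Lambda$ containing the support of $e$. By Lemma
\ref{auto}, an $S$-point of $\Gr_e^{\T_0}(N)$ is exactly a collection of
lattices $E(w)$ satisfying
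\begin{enumerate}
\item[(a)] $\ind E(w)=d(w)$ and $E(w+\delta)=u^{-1}E(w)$,
\item[(b)] $E(w)\subset E(w+\eps_i)\subset u^{-1}E(w)$,
\item[(c)] $E(w)=A(w)\otimes S$ if $[w]\notin D$.
\end{enumerate}
The first inclusions in (b) say that $E$ is an $R$-module. The second
follow from the first, since $\eps_1+\eps_2+\eps_3=\delta$.

\subsection{The tree}
Color $[w]\in\Lambda$ by the parity of $d(w)$. A \emph{cluster} is a maximal
connected set of vertices of one color. Let $\Gamma$ be the simple graph
whose vertices are the clusters, two being joined if they contain
neighboring points of $\Lambda$.

\begin{lem}\label{tree}
$\Gamma$ is a tree.
\end{lem}

\begin{proof}
Every triangle has two vertices of the same color, so meets at most two
clusters. Sending each vertex to its cluster thus defines a simplicial map
from the plane onto $\Gamma$. Since clusters are connected, every closed
edge path in $\Gamma$ is the image of a closed path in the plane. As the
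plane is connected and simply connected, so is $\Gamma$.
\end{proof}

\subsection{Proof of Theorem \ref{three}}
Each $\lambda\in\Lambda$ has a unique lift $w$ with $d(w)\in\{0,1\}$. Let
$L_\lambda=E(w)$ for this lift. By (a), the lattices $L_\lambda$ determine
all the $E(w)$.

Since $\Gr_e^{\T_0}(N)$ is nonempty, (b) shows that the jump
$d(w+\eps_i)-d(w)$ along an edge is $0$, $1$ or $2$. If the jump is $0$ or
$2$, the ends of the edge have the same color. Condition (b) then says that
$E(w+\eps_i)$ is $E(w)$ or $u^{-1}E(w)$ respectively, that is,
$$L_{[w]}=L_{[w+\eps_i]}.$$
If the jump is $1$, the ends have different colors, and (b) says that
$L_{[w]}$ and $L_{[w+\eps_i]}$ are adjacent. So (a) and (b) together amount
to placing a lattice of the prescribed index at each vertex of $\Gamma$,
with adjacent lattices at the ends of each edge.

Condition (c) prescribes constant lattices on the clusters which meet
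$\Lambda\setminus D$. Because $\Lambda\setminus D$ is connected, these
clusters span a subtree $\Gamma_0\subset\Gamma$. The conditions involving
only $\Gamma_0$ have no variables, and hold because the scheme is nonempty.

The other clusters lie in $D$, so are finite in number. List them as
$\gamma_1,\ldots,\gamma_k$ in order of distance from $\Gamma_0$. By Lemma
\ref{tree}, $\gamma_j$ is joined to exactly one vertex of
$\Gamma_0\cup\{\gamma_1,\ldots,\gamma_{j-1}\}$. Choosing the lattice at
$\gamma_j$ therefore means choosing a lattice adjacent to a single given
one. The choices form a $\PP^1$-bundle over the scheme of previous choices.
\qed

\subsection{Example}
Let $\mu^1=\mu^2=\mu^3=(1)$, and let $e$ be $1$ at the origin and $0$
elsewhere. Then
$$A(0)=A(-\eps_i)=uV[u],\qquad A(\eps_i)=V[u].$$
So $d$ is odd at the origin and even at its six neighbors, and the origin is
a cluster by itself. The corresponding $\PP^1$ is the space of lattices
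strictly between $uV[u]$ and $V[u]$.

\section{Toric Calabi-Yau invariants}\label{cy}

\subsection{$\T_0$-localization}
Let $X$ be Calabi-Yau, let $Z$ be a component of $P^{\T_0}$, and let
$p\in Z$. By Theorem \ref{three}, $Z$ is nonsingular. By \eqref{serre}, its
obstruction bundle is the $\T_0$-fixed part of $\Omega_P|_Z$, which is
$\Omega_Z$. So $[Z]^{vir}$ is a $0$-cycle of degree
$(-1)^{\dim Z}\chi_{top}(Z)$.

To integrate $1/e(\cN^{vir})$ over a $0$-cycle, we need only its restriction
to $p$. By \eqref{serre} again, the nonzero $\T_0$-weights of $\Ob_p$ are
the negatives of those of $T_pP$. There are $\dim T_pP-\dim Z$ of them, and
each contributes a factor $-1$. Hence
\begin{equation}\label{contr}
\int_{[Z]^{vir}}\frac1{e(\cN^{vir})}=(-1)^{\dim T_pP}\,\chi_{top}(Z).
\end{equation}

\subsection{Parity}\label{parity}

\begin{prop}\label{sign}
If $p=(F,s)$ is $\T$-fixed with edge partitions $\mu_{\alpha\beta}$, then
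$$\dim T_pP\equiv n+\sum_{\alpha\beta}m_{\alpha\beta}|\mu_{\alpha\beta}|
\pmod 2.$$
\end{prop}

\begin{proof}
Let $\sigma\in\T$ be the element $(-1,1,1)$ in one chart, so that
$\sigma^2=1$ and $\kappa(\sigma)=-1$. The trace of $\sigma$ on a virtual
representation is unchanged by dualizing, and is congruent mod 2 to the
dimension. For equivariant sheaves $E$ and $G$, at least one of compact
support, let
$$\langle E,G\rangle=\tr_\sigma\chi(E,G).$$
Serre duality gives $\chi(E,G)=-\kappa^{-1}\chi(G,E)^\vee$, so the pairing
is symmetric. By \eqref{tvir} and \eqref{serre},
$$2\tr_\sigma T_pP=2\langle\cO_X,F\rangle-\langle F,F\rangle.$$
Reducing mod 4, we find
\begin{equation}\label{mod4}
2\dim T_pP\equiv 2n-\langle F,F\rangle\pmod4.
\end{equation}

Suppose $E$ and $G$ are both supported on compact curves. Then $\chi(E,G)$
has dimension $0$, by Riemann-Roch on a nonsingular compactification of $X$.
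So $\langle E,G\rangle$ is even, and
$$\langle E+G,E+G\rangle\equiv\langle E,E\rangle+\langle G,G\rangle\pmod4.$$
Thus $\langle F,F\rangle$ mod 4 is \emph{additive} in the equivariant
$K$-theory class of $F$.

Up to sheaves of finite length, $F$ is the sum of the structure sheaves of
the monomial thickenings of the edges. The thickening of $C_{\alpha\beta}$
is filtered by $|\mu_{\alpha\beta}|$ equivariant line bundles on
$C_{\alpha\beta}$. Sheaves of finite length are filtered by skyscrapers of
length 1 at fixed points. So there are only two cases to calculate.

For a skyscraper $E$, we have $\chi(E,E)=\prod_i(1-t_i^{-1})$. Its value at
$\sigma$ is $0$ or $8$.

For a line bundle $\cL$ on $C=C_{\alpha\beta}$, split the normal bundle
equivariantly as $\cN_1\oplus\cN_2$, with $\deg\cN_1=m_{\alpha\beta}$. The
local $\Ext$ sheaves of $\cL$ with itself are the exterior powers of the
normal bundle, so
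$$\chi(\cL,\cL)=\chi(\cO_C)-\chi(\cN_1)-\chi(\cN_2)+\chi(\cN_1\otimes\cN_2).$$
By adjunction, $\cN_1\otimes\cN_2=K_C\otimes\kappa^{-1}$. By Serre duality
on $C$, the trace of $\sigma$ is therefore the same on $\chi(\cN_2)$ as on
$\chi(\cN_1)$, and the same on $\chi(\cN_1\otimes\cN_2)$ as on
$\chi(\cO_C)$. Hence
$$\langle\cL,\cL\rangle=2-2\tr_\sigma\chi(\cN_1)
\equiv2-2(m_{\alpha\beta}+1)=-2m_{\alpha\beta}\pmod4.$$

We conclude
$\langle F,F\rangle\equiv-2\sum m_{\alpha\beta}|\mu_{\alpha\beta}|$ mod 4.
Substitution in \eqref{mod4} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{two}}
The torus $\T$ acts on the projective variety $Z$, so has a fixed point
there. The edge partitions are constant on $Z$ by Proposition \ref{grass}.
Taking $p$ to be $\T$-fixed in \eqref{contr} and applying Proposition
\ref{sign}, we see that $Z$ contributes
$$(-1)^{n+\sum m_{\alpha\beta}|\mu_{\alpha\beta}|}\,\chi_{top}(Z)$$
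to \eqref{def}. Now use
$$\chi_{top}(Z)=\chi_{top}(Z^\T)=\sum_{\bQ\subset Z}\chi_{top}(\bQ)$$
and sum over $Z$. \qed

\section{Equivariant vertex}\label{vertex}

\subsection{Characters}
Let $X$ again be any toric $3$-fold as in the Introduction, and let $\bQ$ be
a component of $P^\T$. We finish with the vertex and edge formula,
Theorem 3 of \cite{PT2}. The argument is standard, and no novelty is claimed
for it.

By Proposition \ref{grass}, the universal sheaf $\FF$ over $\bQ$ has
character
$$\sF_\alpha=\operatorname{char}(\cO_C)+\sum_w\,[Q_w]\,t^w$$
on $U_\alpha$. The coefficients lie in $K(\bQ)$. By Section \ref{pfone},
each tautological bundle $Q_w$ is either trivial or the pull-back of
$\cO(-1)$ from a factor $\PP^1$. A bar will denote the operation which
dualizes bundles and inverts the $t_i$. Let $\Theta=\prod_i(1-t_i)$.

For the edge along the $x_1$-axis, let
$\sF_1=\sum_{(a,b)\in\mu^1}t_2^at_3^b$ and
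$$\sG_1=-\sF_1-\frac{\overline\sF_1}{t_2t_3}
+\sF_1\overline\sF_1\frac{(1-t_2)(1-t_3)}{t_2t_3}\,.$$
Define $\sF_i$ and $\sG_i$ for $i=2,3$ by symmetry. The vertex and edge
characters of \cite{PT2} are
\begin{align}
\sV_\alpha&=\sF_\alpha-\frac{\overline\sF_\alpha}{t_1t_2t_3}
+\frac{\sF_\alpha\overline\sF_\alpha\,\Theta}{t_1t_2t_3}
+\sum_{i=1}^3\frac{\sG_i}{1-t_i}\,,\label{V}\\
\sE_{\alpha\beta}&=-\frac{\sG_1(t_2,t_3)}{1-t_1}
-\frac{\sG_1(t_2t_1^{-m_{\alpha\beta}},\,t_3t_1^{-m'_{\alpha\beta}})}
{1-t_1^{-1}}\,,\notag
\end{align}
where $C_{\alpha\beta}$ is taken to be the $x_1$-axis.

\subsection{The formula}

\begin{prop}
The characters $\sV_\alpha$ and $\sE_{\alpha\beta}$ are Laurent polynomials,
and
$$T^{vir}|_\bQ=\sum_\alpha\sV_\alpha+\sum_{\alpha\beta}\sE_{\alpha\beta}.$$
\end{prop}

\begin{proof}
By $K$-theoretic localization \cite{Th}, the push-forward to $\bQ$ of a
compactly supported equivariant class on $\bQ\times X$ is the sum over
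$\alpha$ of its restriction to $X_\alpha$ divided by $\Theta$. By the Koszul
resolution, $\FF$ restricts to $\Theta\,\sF_\alpha$. Apply this to the three
terms of \eqref{tvir}. Since $\overline\Theta=-\Theta/t_1t_2t_3$, the
contribution of $X_\alpha$ is the sum of the first three terms of
\eqref{V}. The remaining terms of the $\sV_\alpha$ cancel against the
$\sE_{\alpha\beta}$, by \eqref{trans}.

The difference $\sF_\alpha-\sum_i\sF_i/(1-t_i)$ is a Laurent polynomial. So
the only poles of the first three terms of \eqref{V} are simple poles along
$t_i=1$, with total polar part $-\sG_i/(1-t_i)$. The last term removes them.
The poles of the two terms of $\sE_{\alpha\beta}$ at $t_1=1$ also cancel.
\end{proof}

By Theorem \ref{one}, $\bQ$ is nonsingular. Its obstruction bundle has class
$T_\bQ$ minus the fixed part of $T^{vir}$. The contribution of $\bQ$ to the
$\T$-equivariant invariant is therefore the weight found in \cite{PT2},
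$$\int_\bQ e(T_\bQ)\cdot
e\Big(-\sum_\alpha\sV_\alpha-\sum_{\alpha\beta}\sE_{\alpha\beta}\Big).$$

\begin{thebibliography}{99}

\bibitem{BF} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone},
Invent. Math. \textbf{128} (1997), 45--88.

\bibitem{FKK} B.~Fontaine, J.~Kamnitzer and G.~Kuperberg, \emph{Buildings,
spiders, and geometric Satake}, Compos. Math. \textbf{149} (2013),
1871--1912.

\bibitem{GKY} A.~Gholampour, M.~Kool and B.~Young, \emph{Rank 2 sheaves on
toric 3-folds: classical and virtual counts}, arXiv:1509.03536.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual
classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{HT} D.~Huybrechts and R.~P.~Thomas, \emph{Deformation-obstruction
theory for complexes via Atiyah and Kodaira-Spencer classes}, Math. Ann.
\textbf{346} (2010), 545--569.

\bibitem{JWY} H.~Jenne, G.~Webb and B.~Young, \emph{Double-dimer
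condensation and the PT-DT correspondence}, arXiv:2109.11773.

\bibitem{Kool} M.~Kool, \emph{Fixed point loci of moduli spaces of sheaves
on toric varieties}, arXiv:0810.0418.

\bibitem{KLT} N.~Kuhn, H.~Liu and F.~Thimm, \emph{The 3-fold K-theoretic
DT/PT vertex correspondence holds}, Geom. Topol. \textbf{30} (2026),
71--154.

\bibitem{Liu} H.~Liu, \emph{The 4-fold Pandharipande--Thomas vertex},
arXiv:2306.12923.

\bibitem{MNOP} D.~Maulik, N.~Nekrasov, A.~Okounkov and R.~Pandharipande,
\emph{Gromov-Witten theory and Donaldson-Thomas theory, I}, Compos. Math.
\textbf{142} (2006), 1263--1285.

\bibitem{MOOP} D.~Maulik, A.~Oblomkov, A.~Okounkov and R.~Pandharipande,
\emph{Gromov-Witten/Donaldson-Thomas correspondence for toric 3-folds},
Invent. Math. \textbf{186} (2011), 435--479.

\bibitem{MPT} D.~Maulik, R.~Pandharipande and R.~P.~Thomas, \emph{Curves on
K3 surfaces and modular forms}, J. Topol. \textbf{3} (2010), 937--996.

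\bibitem{PT1} R.~Pandharipande and R.~P.~Thomas, \emph{Curve counting via
stable pairs in the derived category}, Invent. Math. \textbf{178} (2009),
407--447.

\bibitem{PT2} R.~Pandharipande and R.~P.~Thomas, \emph{The 3-fold vertex via
stable pairs}, Geom. Topol. \textbf{13} (2009), 1835--1876.

\bibitem{Th} R.~W.~Thomason, \emph{Une formule de Lefschetz en K-th\'eorie
\'equivariante alg\'ebrique}, Duke Math. J. \textbf{68} (1992), 447--462.

\end{thebibliography}

\end{document}
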